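\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\sm}{\wedge}
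\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\THH}{THH}

\title{On the vector bundles and periodic families that no $\EO$-theory detects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\EO$-theories, or higher real $\K$-theories, are the homotopy fixed points of Morava $\E$-theories under finite groups. We study all of them at once, with no bound on the height or on the group. We prove that every complex vector bundle over a highly connected complex whose cells lie in a narrow range of dimensions is orientable for every $\EO$-theory. We also determine the $v_h$-periodic homotopy of a finite spectrum that the $\EO$-theories jointly detect: it is exactly what the $\EO$-theories of height $h$ detect. When $p-1$ does not divide $h$, all but finitely many members of each $v_h$-periodic family in the stable stems are invisible to every $\EO$-theory. Our method controls the Tate constructions for all cyclic groups by means of a single algebraic $\K$-theory spectrum.
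\end{abstract}

\maketitle

\section{Introduction}

A vector bundle over $S^d$, $d\geq 2$, is orientable for a ring spectrum $A$ exactly when its $J$-invariant in $\pi_{d-1}\Sp$ maps to zero in $\pi_{d-1}A$. Asking which bundles $A$ orients is therefore part of asking which stable homotopy classes $A$ detects. This paper takes up both questions for the whole class of higher real $\K$-theories.

Fix a prime $p$. Let $\E$ be the Morava $\E$-theory of a formal group $\Gamma$ of finite height over a perfect field $\FF$ of characteristic $p$. By an \emph{$\EO$-theory} we mean a spectrum $\E^{hG}$, where $G$ is any finite group of automorphisms of the pair $(\FF,\Gamma)$.

\begin{ex}
The $2$-completion of $\mathrm{KO}$ is an $\EO$-theory. It detects $\eta$, so it does not orient the Hopf bundle over $S^2$. At an odd prime, the theory $\E^{hC_p}$ of height $p-1$ detects $\alpha_1$, so it does not orient the generating complex bundle over $S^{2p-2}$.
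\end{ex}

\begin{ex}
Larger heights and larger groups see more. At $p=2$, the theories $\E^{hC_2}$ of large height detect the Hopf maps and the Kervaire classes \cite{LSWX,HahnShi}. The groups $C_p$ and $C_8$ underlie the work of Ravenel \cite{Rav78} and of Hill, Hopkins and Ravenel \cite{HHR} on the Kervaire invariant.
\end{ex}

Bhattacharya and Chatham \cite{BC} proved that $p^{p^k-1}$ copies of any complex vector bundle are orientable for $\E^{hC_p}$ at height $k(p-1)$. Duan, Li and Shi \cite{DLS} gave a bound of this kind for every finite group at $p=2$. These bounds grow with the height and with the group, as do the known vanishing lines and periods \cite{DLS,DHLLSWX}. They leave open the possibility that every obstruction is eventually seen by some $\EO$-theory. Our first result shows that this is far from true.

\begin{main}\label{main-orient}
There is a number $\epsilon>0$, depending only on $p$, with the following property. Let $c\geq 1/\epsilon$ be an integer, and let $X$ be a finite pointed CW complex whose cells, other than the base point, have dimension between $c$ and $(1+\epsilon)c$. Then every complex vector bundle over $X$ is orientable for every $\EO$-theory.
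\end{main}

In particular, above a dimension which depends only on $p$, the complex image of $J$ maps to zero in every $\EO$-theory. By Adams \cite{Adams}, that image is $p$-locally nonzero in stem $2t-1$ whenever $t$ is an even multiple of $p-1$.

The image of $J$ is $v_1$-periodic, and there is an answer at every chromatic height $h\geq 1$. Let $\E_h$ be the Morava $\E$-theory of the Honda formal group $\Gamma_h$ over $\FF_{p^h}$.

\begin{main}\label{main-detect}
Let $F$ be a finite $p$-local spectrum of type $h$ with a $v_h$-self map $v$, and let $x\in\pi_*F$. The following are equivalent.
\begin{enumerate}[(1)]
\item The image of $x$ in $\pi_*(\E_h^{hL}\sm F)$ is zero for every finite $p$-subgroup $L$ of $\Aut(\Gamma_h)$.
\item There is an integer $N$ such that the image of $v^Nx$ in $\pi_*(\E^{hG}\sm F)$ is zero for every $\EO$-theory $\E^{hG}$ of every height.
\end{enumerate}
\end{main}

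Condition (1) involves only finitely many conjugacy classes of groups. Thus a family $\{v^tx\}$ is either detected in its entirety at height $h$, or has only finitely many members that are detected by any $\EO$-theory at all.

\begin{ex}
For $h=1$ and $p=2$, condition (1) says that $x$ vanishes in $\mathrm{KO}_*F$. For $h=2$ it says that $x$ vanishes in $(L_{\K(2)}\mathrm{TMF})_*F$, because each finite $p$-subgroup is conjugate, in the extended stabilizer group, to a group of automorphisms of a supersingular curve. So the $\EO$-theories of all heights together detect no more infinite $v_2$-periodic families in $\pi_*F$ than $\mathrm{TMF}$ does.
\end{ex}

The main step is to show that a fixed power of $v$ is a transfer from a small subgroup. Regard $v$ as an element in the homotopy of the ring spectrum $R=F\sm DF$, and write $\varphi$ for Euler's function.

\begin{main}\label{main-transfer}
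There is an integer $N$, depending only on $F$ and $v$, with the following property. For every $\EO$-theory $\E^{hG}$ there is a $p$-subgroup $H\subseteq G\cap\Aut(\Gamma)$ such that $v^N$ lies in the image of
\[ \tr_H^G\colon \pi_*(\E^{hH}\sm R)\longrightarrow \pi_*(\E^{hG}\sm R), \]
and either $H$ is cyclic with $\varphi(|H|)$ dividing $h$, or $p=2$ and $H\cong Q_8$.
\end{main}

\begin{cor}\label{cor-greek}
Suppose that $p-1$ does not divide $h$. For any maps $\iota\colon S^a\to F$ and $\pi\colon F\to S^b$, there is an integer $N$ such that the elements $\pi v^t\iota\in\pi_*\Sp$ with $t\geq N$ map to zero in every $\EO$-theory.
\end{cor}

This applies to the families $\alpha_t$ for $p\geq3$, $\beta_t$ for $p\geq 5$ and $\gamma_t$ for $p\geq7$, all of whose members are nonzero \cite{MRW}.

The difficulty in these theorems is uniformity in $G$. Arguments with norms or vanishing lines produce exponents that grow with $|G|$, and the orders of finite $p$-subgroups of the stabilizer groups are unbounded. We argue as follows. Let $\e$ be the connective cover of $\E$. We show that $p=0$ in $\e^{tC_p}$. It follows that, for $G$ cyclic, $\e^{tG}$ receives a unital map from $(\mathrm{H}\FF_p^{\sm q})^{hC_q}$, where $q=|G|/p$. All of these rings receive maps from one relative algebraic $\K$-theory spectrum, which is $\T(h)$-acyclic by the purity theorem of Land, Mathew, Meier and Tamme \cite{LMMT}. Hence a fixed power of $v$ lifts to the homotopy orbits of $\e$. An elementary property of cyclic groups in characteristic $p$ then compresses this lift to the orbits of a bounded subgroup.

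\begin{rmk}
The closest earlier result is due to Hill \cite{Hill}, who proved that $\eta^3$ maps to zero in the fixed points of the norm of Real bordism to any cyclic $2$-group. By \cite{HahnShi}, it then vanishes in $\E^{hC_{2^m}}$ for all $m$ and all heights. For a single $\E$ and $G$, statements in the spirit of Main Theorem \ref{main-transfer} belong to the derived induction theory of Mathew, Naumann and Noel \cite{MNN19}. The relation between the $\K$-theory of power series and fixed points of smash powers is due to Lindenstrauss and McCarthy \cite{LM}. Keenan and McCandless \cite{KM} combined such a relation with purity to prove a vanishing theorem for $\mathrm{TR}$, and Proposition \ref{prop-K} is a variant of their idea.
\end{rmk}

\begin{rmk}
The constants $\epsilon$ and $N$ are not effective. Nothing is claimed here about the orientation order of the tautological bundle over $\mathbb{CP}^\infty$.
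\end{rmk}

When $p-1$ divides $h$, Main Theorem \ref{main-detect} concerns homotopy with coefficients in $F$. We expect, but do not prove, the same statement in the stable stems.

\begin{conjecture}
If $\pi v^t\iota$ maps to zero in every $\EO$-theory of height $h$ for all large $t$, then it maps to zero in every $\EO$-theory for all large $t$.
\end{conjecture}

\section{A brief review of transfers and norms}

In this section we list the results that we quote and prove three general lemmas on transfers. All spectra are $p$-local, and all group actions are Borel actions.

\begin{notation}
Fix $h\geq1$, a finite spectrum $F$ of type $h$ and a $v_h$-self map $v$. Put $R=F\sm DF$. A spectrum $Y$ is \emph{$\T(h)$-acyclic} if $v^{-1}(Y\sm F)\simeq 0$. This is independent of $F$ and $v$, and it holds when $Y$ is bounded above or is an $\mathrm{H}\FF_p$-module. We put $\T(0)=\mathrm{H}\mathbb{Q}$.
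\end{notation}

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{\cite{LMMT}} If a map of $\mathbb{E}_1$-rings is a $\T(i)$-equivalence for $0\leq i\leq h$, then it induces a $\T(h)$-equivalence on algebraic $\K$-theory.
\item \textup{\cite{MNN15}, \cite[\S2]{LMMT}} An $\Einf$-ring in which $p$ is nilpotent is $\T(h)$-acyclic.
\item \textup{(Hopkins--Mahowald, see \cite{ACB})} An $\Einf$-ring in which $p=0$ receives a unital map from $\mathrm{H}\FF_p$.
\item \textup{\cite[Lemma II.4.1]{NS}} If a nontrivial cyclic $p$-group $G$ acts on a bounded below spectrum $Y$, then $Y^{tG}\simeq (Y^{tC_p})^{h(G/C_p)}$, compatibly with the maps from $Y^{hG}$.
\item \textup{\cite{HS}} If a finite group $G$ acts on a $\K(h)$-local spectrum $Y$, then $(Y\sm F)^{tG}\simeq0$.
\item \textup{\cite[Corollary 1.10]{Hovey}} If $Y$ is a complex orientable ring spectrum, then $v^{-1}(Y\sm F)\simeq L_{\K(h)}Y\sm F$.
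\end{enumerate}
\end{thm}

\subsection{Transfers and norms}
For $H\subseteq G$ we have the transfer $\tr_H^G\colon Y^{hH}\to Y^{hG}$. It satisfies $\tr(z)\cdot y=\tr(z\cdot\res y)$, and it is compatible with $Y_{hH}\to Y_{hG}$ under the maps from orbits to fixed points. If $H$ is normal, then $\res\tr(z)=\sum_{g\in G/H}gz$. An element $\sum_{g\in Z}gz$ of a $Z$-module will be called a \emph{$Z$-trace}.

Let a finite group $K$ act on an $\Einf$-ring $B$. An element of $\pi_0B^{hK}$ is a unit if and only if its image in $\pi_0B$ is a unit. The norm $N\colon\pi_0B\to\pi_0B^{hK}$ is multiplicative, unital and $K$-invariant. It is additive modulo the ideal $\mathfrak t_K$ generated by transfers from proper subgroups; see \cite{Brun}. So it induces a ring homomorphism
\begin{equation}\label{norm}
\overline N\colon \pi_0B/(gy-y : g\in K,\ y\in\pi_0B)\longrightarrow \pi_0B^{hK}/\mathfrak t_K .
\end{equation}
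The same holds for a discrete commutative ring, with $N(y)=\prod_g gy$.

Say that a subgroup of $K$ \emph{has a fixed point} if it fixes some ring homomorphism from $\pi_0B$ to a field.

\begin{lem}\label{lem-fixed}
The element $1\in\pi_0B^{hK}$ is a sum of transfers from subgroups that have a fixed point.
\end{lem}
\begin{proof}
If $K$ has a fixed point there is nothing to prove. Otherwise the source of \eqref{norm} is the zero ring, so $1\in\mathfrak t_K$. Now use induction on $|K|$.
\end{proof}

\subsection{Two lemmas on traces}
The exponents in the next two lemmas do not depend on the group.

\begin{lem}\label{lem-cyclic}
Let a nontrivial cyclic $p$-group $Z$ act on an associative ring $\Pi$ with $p^\ell\Pi=0$. If $y\in\Pi^Z$ is a trace for the subgroup of order $p$, then $y^{2\ell}$ is a $Z$-trace.
\end{lem}
\begin{proof}
Suppose first that $\ell=1$. Let $\gamma$ generate $Z$, and put $q=|Z|$, $a=q-q/p$ and $\delta=\gamma-1$. The trace for the subgroup of order $p$ is $\delta^a$, and the $Z$-trace is $\delta^{q-1}$. Write $y=\delta^az$. Then $\delta^{a+1}z=0$, so there is a linear map
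\[ \FF_p[s,t]/(s^{a+1},t^{a+1})\longrightarrow\Pi,\qquad s^it^j\longmapsto(\delta^iz)(\delta^jz). \]
It carries multiplication by $s+t+st$ to $\delta$, and $s^at^a$ to $y^2$. The integer $i=2a-q+1$ satisfies $1\leq i\leq a$. Every monomial of $(s+t+st)^{q-1}s^i$ has degree at least $2a$, so
\[ (s+t+st)^{q-1}s^i=\tbinom{q-1}{a}s^at^a=\pm s^at^a. \]
Thus $y^2$ is a $Z$-trace.

In general, this gives a $Z$-trace $y'$ with $y^2-y'\in p\Pi$. Then $(y^2-y')^\ell=0$, and the $Z$-traces form a two-sided ideal of $\Pi^Z$.
\end{proof}

\begin{lem}\label{lem-orbit}
Let a finite group $Z$ act on a $(-b)$-connective spectrum $Y$. Let $w$ be an equivariant graded self map of $Y$ which acts on $\pi_*Y$ as $\sum_{g\in Z}g\theta g^{-1}$, for some additive endomorphism $\theta$. If $y\in\pi_dY_{hZ}$ and $d+b\geq0$, then $w^{d+b}y$ lies in the image of $\pi_*Y\to\pi_*Y_{hZ}$.
\end{lem}
\begin{proof}
Filter $Y_{hZ}$ by the skeleta of $BZ$. The class $y$ has filtration at most $d+b$. The action of $w$ on $\pi_*Y$ factors through an induced module, so it is zero on $H_s(Z;\pi_*Y)$ for $s>0$. Hence $w$ strictly lowers every positive filtration.
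\end{proof}

\section{The action of a finite $p$-group on Morava $\E$-theory}

This section treats one abstract group at a time. We obtain bounds that may depend on the group, but do not depend on the Morava $\E$-theory on which it acts.

\begin{notation}
We write $\e=\tau_{\geq0}\E$. Let $\mathfrak m\subset \E_0$ be the maximal ideal, let $u\in\E_2$ be a unit, and put $I_h=(p,v_1,\dots,v_{h-1})$. The element $v_h$ is invariant modulo $I_h$. Let $m\geq0$ be the largest integer such that $\varphi(p^m)$ divides $h$. Thus $m=0$ exactly when $p-1$ does not divide $h$.
\end{notation}

A finite $p$-subgroup of $\Aut(\Gamma)$ is cyclic, unless $p=2$ and it is isomorphic to $Q_8$ \cite{Hewett}. The following lemma reduces all our theorems to these groups.

\begin{lem}\label{lem-sylow}
Let $\E^{hG}$ be an $\EO$-theory, and let $P$ be a Sylow $p$-subgroup of $G_0=G\cap\Aut(\Gamma)$. Then $1\in\pi_0\E^{hG}$ is a transfer from $P$.
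\end{lem}
\begin{proof}
The group $G/G_0$ acts faithfully on the perfect field $\FF$. So there is $y\in\E_0$ such that the residue of $y^{|P|}$ has nonzero $G/G_0$-trace. Let $z\in\pi_0\E^{hP}$ be the norm of $y$. The image of $\tr_P^G(z)$ in $\FF$ is $[G_0:P]$ times that trace. Hence $\tr_P^G(z)$ is a unit.
\end{proof}

\subsection{The fixed locus}
Let $\gamma\in\Aut(\Gamma)$ have order $p^j>1$. Let $\mathfrak a_\gamma\subseteq\mathfrak m$ be the ideal of $\E_0$ generated by $\gamma u/u-1$ and by the elements $\gamma y-y$ with $y\in\E_0$.

\begin{lem}\label{lem-locus}
\leavevmode
\begin{enumerate}[(1)]
\item The ideal $\mathfrak a_\gamma$ contains $p$.
\item There is an integer $M$, depending only on $p$ and $h$, such that $v_h^M\in(\mathfrak a_\gamma+I_h)\E_*$ whenever $\gamma$ has order $p^{m+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\E_0/\mathfrak a_\gamma$, the universal deformation has an automorphism $\tilde\gamma$ which lifts $\gamma$ and has derivative $1$. Let $\Phi$ be the $p^j$-th cyclotomic polynomial. The endomorphism ring of $\Gamma$ is a domain, so $\Phi(\gamma)=0$. Endomorphisms of a deformation are determined by their reductions, so $\Phi(\tilde\gamma)=0$. Taking derivatives gives $p=\Phi(1)=0$, which is (1).

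Suppose that (2) fails. Choose a sequence of pairs $(\E,\gamma)$ requiring unbounded exponents, choose $p$-typical coordinates, and let $\Lambda$ be the product of the rings $\E_0/(\mathfrak a_\gamma+I_h)$. The ring $\Lambda$ carries a formal group law with an action of $\ZZ[\zeta]$, where $\zeta$ is a primitive $p^{m+1}$-th root of unity. The coefficient of $x^{p^h}$ in its $p$-series is not nilpotent. Specializing to a suitable field, we get a formal group of height exactly $h$ with an action of $\ZZ[\zeta]$. In $\ZZ[\zeta]$ the element $p$ is a unit multiple of $(\zeta-1)^{\varphi(p^{m+1})}$, and heights of endomorphisms add under composition. Hence $\varphi(p^{m+1})$ divides $h$, contrary to the choice of $m$.
\end{proof}

\begin{cor}\label{cor-algtrace}
There is an integer $M$, depending only on $p$ and $h$, with the following property. If $\gamma$ has order $p^{m+1}$, then $v_h^M=\sum_{i=0}^{p-1}\gamma^iz$ for some $z\in \E_*/I_h$ fixed by $\gamma^p$.
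\end{cor}
\begin{proof}
Apply \eqref{norm} to the group $\langle\gamma\rangle$ acting on the discrete ring $\E_*/I_h$. By Lemma \ref{lem-locus}, a fixed power of $v_h$ is zero in the source. Its norm is again a power of $v_h$, and every proper subgroup lies in $\langle\gamma^p\rangle$.
\end{proof}

\begin{cor}\label{cor-p}
If $L\subseteq\Aut(\Gamma)$ is a finite $p$-group, then $|L|\in\pi_0\E^{hL}=\pi_0\e^{hL}$ is a transfer from the trivial subgroup. In particular, $|L|=0$ in $\pi_0\e^{tL}$.
\end{cor}
\begin{proof}
We may assume that $L$ contains an element $\gamma$ of order $p$. The norm of $u$ is an equivariant map $N(u)\colon S^{\mathbb C[L]}\to\E$, and it is invertible. The map $N(\gamma u)$ is obtained from $N(u)$ by precomposing with a right translation of $\mathbb C[L]$. The group of equivariant linear automorphisms of $\mathbb C[L]$ is connected, so $N(\gamma u)=N(u)$. Thus $N(\gamma u/u)=1$.

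The ring homomorphism \eqref{norm} therefore kills $\mathfrak a_\gamma$. By Lemma \ref{lem-locus}, $p\in\mathfrak t_L$. By induction, $|L|/p$ is a transfer from the trivial subgroup in $\pi_0\E^{hL'}$ for each proper subgroup $L'$. Multiplying gives the result.
\end{proof}

\subsection{Products of Morava $\E$-theories}
Fix a finite $p$-group $K$. Let $\{\E(i)\}$ be any set of Morava $\E$-theories, each equipped with an embedding of $K$ in the automorphism group of its formal group. Put
\[ \mathbf E=\prod_i\E(i),\qquad \mathbf e=\tau_{\geq0}\mathbf E,\qquad B=L_{\K(h)}\mathbf E .\]
The sequence $p,v_1,\dots,v_{h-1}$ is regular on $\pi_*\mathbf E$, and $\pi_*B=(v_h^{-1}\pi_*\mathbf E)^\wedge_{I_h}$.

We will show several times that a statement holds in $\mathbf E$ for some exponent of $v$. As the set is arbitrary, one exponent then works for all Morava $\E$-theories with such an action of $K$. Otherwise we could form $\mathbf E$ from a sequence requiring unbounded exponents.

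\begin{lem}\label{lem-product}
For every $L\subseteq K$, the ring $\mathbf e^{tL}$ is $\T(h)$-acyclic, and the natural map $v^{-1}(\mathbf E^{hL}\sm F)\to B^{hL}\sm F$ is an equivalence.
\end{lem}
\begin{proof}
By Corollary \ref{cor-p}, $|L|$ is a transfer from the trivial subgroup in $\pi_0\mathbf e^{hL}$. So the first claim follows from Theorem \ref{quoted}(b). The cofibers of $\mathbf e\to\mathbf E$ and $\mathbf e^{hL}\to\mathbf E^{hL}$ are bounded above. Using Theorem \ref{quoted}(f) and (e), we get
\[ v^{-1}(\mathbf E^{hL}\sm F)\simeq v^{-1}(\mathbf e_{hL}\sm F)\simeq(B\sm F)_{hL}\simeq B^{hL}\sm F. \qedhere\]
\end{proof}

\begin{prop}\label{prop-step}
There is an integer $M$, depending only on $F$ and $v$, with the following property. If $K\subseteq\Aut(\Gamma)$ is cyclic of order $p^{m+1}$ and $H$ is its subgroup of index $p$, then $v^M\in\pi_*(\E^{hK}\sm R)$ is a transfer from $H$.
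\end{prop}
\begin{proof}
Suppose that $K$ has a fixed point on $\pi_0B$. We may take it to be given by a maximal ideal, which contains $I_h$ because $\pi_0B$ is $I_h$-complete. Now $\pi_*B/I_h=v_h^{-1}\prod_i\E(i)_*/I_h$. By Corollary \ref{cor-algtrace}, we have $1=\sum_{j=0}^{p-1}\gamma^jz$ in $\pi_0B/I_h$ for some $z$, where $\gamma$ generates $K$. At the fixed point this reads $1=pz=0$, which is absurd.

By Lemma \ref{lem-fixed}, $1\in\pi_0B^{hK}$ is a transfer from $H$. Smash with $R$ and apply Lemma \ref{lem-product} to $K$ and to $H$. It follows that some power of $v$ is a transfer from $H$ in $\pi_*(\mathbf E^{hK}\sm R)$.
\end{proof}

\begin{prop}\label{prop-bounded}
Let $x\in\pi_*F$ satisfy condition (1) of Main Theorem \ref{main-detect}, and let $K$ be a finite $p$-group. There is an integer $M$ such that $v^Mx=0$ in $\pi_*(\E^{hK}\sm F)$ for every $\E$ and every embedding $K\to\Aut(\Gamma)$.
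\end{prop}
\begin{proof}
By Lemma \ref{lem-product}, it suffices to show that $x=0$ in $\pi_*(B^{hK}\sm F)$.

Let $\GG$ be the group of automorphisms of $(\FF_{p^h},\Gamma_h)$. For a finite subgroup $L$, the spectrum $\E_h^{hL}\sm F$ is the colimit of the spectra $\E_h^{hLU}\sm F$ over the open normal subgroups $U\subseteq\GG$ \cite{DH}. There are finitely many conjugacy classes of finite subgroups. So we may fix $U$ such that $x=0$ in $\pi_*(\E_h^{hLU}\sm F)$ for all finite $p$-subgroups $L\subseteq\Aut(\Gamma_h)$. Put
\[ Q=\GG/U,\qquad B'=L_{\K(h)}(B\sm\E_h^{hU}). \]
The ring $\E_h^{hU}$ is a $\K(h)$-local $Q$-Galois extension of the sphere \cite{Rognes}. Thus $K\times Q$ acts on $B'$, with homotopy fixed points $B^{hK}$.

We recall the structure of $\pi_0B'$. By Landweber exactness of $\E_h$, the homotopy of $L_{\K(h)}(B\sm\E_h)$ is even and $I_h$-complete, and $p,v_1,\dots,v_{h-1}$ is regular on it. Modulo $I_h$, its $\pi_0$ is the ring of functions on a pro-finite \'etale $\GG$-torsor $\mathcal T$ over $\operatorname{Spec}\pi_0B/I_h$. This torsor classifies maps from $\FF_{p^h}$ together with isomorphisms between $\Gamma_h$ and the formal group of $B$. The functions on a torsor have no higher continuous $U$-cohomology, so the descent spectral sequence for $U$ collapses. Hence $\pi_0B'$ is $I_h$-complete, and $\pi_0B'/I_h$ is the ring of functions on $\mathcal T/U$.

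Suppose that $K'\subseteq K\times Q$ has a fixed point on $\pi_0B'$. By completeness, it fixes a geometric point $b'$ of $\mathcal T/U$. The image $K_0$ of $K'$ in $K$ then fixes the point $b$ of $\operatorname{Spec}\pi_0B/I_h$ below $b'$. Choose a point of $\mathcal T$ above $b'$. The action of $K_0$ on the fiber $\mathcal T_b$ commutes with $\GG$ and does not change the map from $\FF_{p^h}$. So it is given by a homomorphism $K_0\to\Aut(\Gamma_h)$, whose image $L$ is a finite $p$-group. Since $K'$ fixes $b'$, its image in $Q$ lies in $LU/U$. We obtain a ring map $\E_h^{hLU}\to(B')^{hK'}$, and therefore $x=0$ in $\pi_*((B')^{hK'}\sm F)$.

By Lemma \ref{lem-fixed}, $1\in\pi_0B^{hK}$ is a sum of transfers $\tr(z)$ from such subgroups $K'$. Thus $x=\sum\tr(z\cdot x)=0$.
\end{proof}

\section{Bounds that are independent of the group}

In \S\ref{sub-K} we bound the nilpotence of $v$ in $\e^{tG}$. Main Theorems \ref{main-transfer} and \ref{main-detect} are proved in \S\ref{sub-detect}, and Main Theorem \ref{main-orient} in \S\ref{sub-orient}.

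\subsection{The Tate construction and algebraic $\K$-theory}\label{sub-K}
Write $\mathrm H=\mathrm H\FF_p$, and let $C_q$ permute the factors of $\mathrm H^{\sm q}$ cyclically.

\begin{prop}\label{prop-K}
There is an integer $N$ such that $v^N=0$ in $\pi_*((\mathrm H^{\sm q})^{hC_q}\sm R)$ for all $q\geq1$.
\end{prop}
\begin{proof}
For a spectrum $Y$, let $T(Y)=\bigvee_{j\geq0}Y^{\sm j}$ be the free $\mathbb E_1$-ring, graded by the weight $j$. Let $T_{\leq q}(Y)$ be its truncation to weights at most $q$, and put
\[ \widehat T=\lim_qT_{\leq q}(\mathrm H)\simeq\prod_{j\geq0}\mathrm H^{\sm j}. \]
The fiber of the augmentation $\widehat T\to\Sp$ is an $\mathrm H$-module. By Theorem \ref{quoted}(a), the fiber $W$ of the split map $\K(\widehat T)\to\K(\Sp)$ is $\T(h)$-acyclic. Let $x\in\pi_0\widehat T$ be the weight one class given by the unit of $\mathrm H$. Then $1-x$ is invertible and defines a class $\omega\in\pi_1W$. Choose $N$ such that $v^N\omega=0$ in $\pi_*(W\sm R)$.

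The cyclic bar construction is graded by weight, and its part of weight $q$ depends only on the weights at most $q$ of the ring. The standard description of $\THH$ of a free algebra therefore identifies the weight $q$ summand of $\THH(T_{\leq q}(Y))$ with $S^1_+\sm_{C_q}Y^{\sm q}$. This identification is $S^1$-equivariant and natural in $Y$. By the Wirthm\"uller isomorphism, the homotopy fixed points of this summand are $\Sigma(Y^{\sm q})^{hC_q}$. The Dennis trace now gives a map
\[ W\longrightarrow\K(T_{\leq q}(\mathrm H))\longrightarrow\THH(T_{\leq q}(\mathrm H))^{hS^1}\longrightarrow\Sigma(\mathrm H^{\sm q})^{hC_q}. \]
Let $\omega_q\in\pi_0(\mathrm H^{\sm q})^{hC_q}$ be the image of $\omega$. Then $v^N\omega_q=0$, so it suffices to show that $\omega_q$ is a unit.

By naturality, $\omega_q$ is the image of the analogous class in $\pi_0\Sp^{hC_q}$, obtained from $1-x\in\pi_0T_{\leq q}(\Sp)$. The underlying degree of that class is the weight $q$ component of the trace of $1-x$ in
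\[ \mathrm{HH}_1(\ZZ_{(p)}[x]/x^{q+1})_q=\ZZ_{(p)}\{x^{q-1}dx\}=H_1(S^1/C_q). \]
Up to sign, this trace is $d\log(1-x)=-\sum_jx^{j-1}dx$. So the degree is $\pm1$, and $\omega_q$ is a unit.
\end{proof}

\begin{thm}\label{thm-tate}
There is an integer $N$, depending only on $F$ and $v$, such that $v^N=0$ in $\pi_*(\e^{tG}\sm R)$ for every $\E$ and every finite $p$-subgroup $G\subseteq\Aut(\Gamma)$. Consequently $v^N\in\pi_*(\e^{hG}\sm R)$ lifts to $\pi_*(\e_{hG}\sm R)$.
\end{thm}
\begin{proof}
For $G\cong Q_8$ this follows from Lemma \ref{lem-product}. Suppose that $G$ is cyclic and nontrivial, and write $G/C_p=C_q$. The $\Einf$-ring $\e^{tC_p}$ has an action of $C_q$, and $p=0$ in it by Corollary \ref{cor-p}. Theorem \ref{quoted}(c) provides a unital map $\mathrm H\to\e^{tC_p}$, which need not be equivariant. Multiplying its translates gives a unital $C_q$-equivariant map
\[ \mathrm H^{\sm q}\longrightarrow(\e^{tC_p})^{\sm q}\longrightarrow\e^{tC_p}. \]
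By Theorem \ref{quoted}(d), we obtain a unital map $(\mathrm H^{\sm q})^{hC_q}\to\e^{tG}$. Now apply Proposition \ref{prop-K}.
\end{proof}

\subsection{Periodic families}\label{sub-detect}

\begin{proof}[Proof of Main Theorem \ref{main-transfer}]
By Lemma \ref{lem-sylow} we may assume that $G$ is a $p$-subgroup of $\Aut(\Gamma)$. If $G\cong Q_8$ or $G$ is cyclic of order at most $p^m$, take $H=G$. Otherwise $G$ is cyclic and has subgroups $H\subset K$ of orders $p^m$ and $p^{m+1}$. Put $Z=G/H$. All exponents below depend only on $F$ and $v$.

The group $Z$ acts on the ring $\Pi=\pi_*(\e^{hH}\sm R)$. This ring is killed by $p^\ell$, where $p^\ell=0$ in $\pi_0R$, and it agrees with $\pi_*(\E^{hH}\sm R)$ in degrees at least $\dim R$. By Proposition \ref{prop-step}, a power $v^M$ is a $K/H$-trace in $\Pi$. By Lemma \ref{lem-cyclic}, $w=v^{2\ell M}$ is a $Z$-trace in $\Pi$.

Let $Y=\e_{hH}\sm R$, so that $Y_{hZ}=\e_{hG}\sm R$. This spectrum is $(-b)$-connective, where $b\geq0$ depends only on $R$. Since $\pi_*Y$ is a $\Pi$-module with a compatible action of $Z$, left multiplication by $w$ satisfies the hypothesis of Lemma \ref{lem-orbit}. By Theorem \ref{thm-tate}, a power $v^{N_0}$ lifts to a class $y\in\pi_dY_{hZ}$, with $d=N_0|v|$. Then $w^{d+b}y$ comes from $\pi_*(\e_{hH}\sm R)$. Its image $w^{d+b}v^{N_0}$ in $\pi_*(\E^{hG}\sm R)$ is therefore a transfer from $H$.
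\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main-detect}]
Condition (2) implies (1), because $v$ is invertible on $\E_h^{hL}\sm F$. Assume (1). Only finitely many abstract groups $H$ occur in Main Theorem \ref{main-transfer}. By Proposition \ref{prop-bounded}, there is $M$ such that $v^Mx=0$ in $\pi_*(\E^{hH}\sm F)$ for all of them and all $\E$. Given an $\EO$-theory $\E^{hG}$, write $v^N=\tr_H^G(z)$. Then
\[ v^{N+M}x=\tr_H^G(z\cdot v^Mx)=0. \qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-greek}]
Here $p$ is odd and $m=0$, so the group $H$ in Main Theorem \ref{main-transfer} is trivial. For $t\geq N$, the class $v^t\iota\in\pi_*(\E^{hG}\sm F)$ is the transfer of some $z\in\E_*F$. Hence $\pi v^t\iota$ is the transfer of $\pi_*z\in\E_*$. But $\pi_*z=0$, since $\E_*F$ is torsion and $\E_*$ is torsion free.
\end{proof}

\subsection{A simultaneous $\EO$-orientation}\label{sub-orient}
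We now take $h=1$. Let $G\subseteq\Aut(\Gamma)$ be a finite $p$-group, and put $A=\tau_{\geq0}\E^{hG}$. The transfer lifts to an $A$-module map $\tr\colon\e\to A$. Let $\beta\in\pi_2\ku$ be the Bott class.

\begin{prop}\label{prop-bott}
There is an integer $N$, depending only on $p$, such that
\[ \beta^N\in p\cdot\ku_*A+\tr(\ku_*\e). \]
\end{prop}
\begin{proof}
Let $v_1=[\mathbb{CP}^{p-1}]\in\MU_*$. It maps to $\pm\beta^{p-1}$ in $\ku_*$, so it suffices to prove the corresponding statement for $v_1$ in $\MU_*A$. We may assume $G\neq1$. A complex orientation of $\e$ shows that $\MU_*\e=\e_*[b_1,b_2,\dots]$ is even and torsion free. Put $\Pi=\MU_*\e/p$.

We claim that a power $v_1^M$, with $M$ depending only on $p$, is a $G$-trace in $\Pi$. First consider the subgroup $\langle\zeta\rangle$ of order $p$. In $\Pi$, the class $v_1$ agrees with its image $v_1'\in\e_*$ under the orientation. For odd $p$ we have $m=0$, so a fixed power of $v_1$ is a $\langle\zeta\rangle$-trace by Corollary \ref{cor-algtrace}. For $p=2$ we have $v_1-v_1'=2b$ for some $b\in\MU_2\e$. Here $\zeta=-1$ fixes $v_1$ and negates $v_1'$, so $v_1=b+\zeta b$.

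If $G$ is cyclic, the claim now follows from Lemma \ref{lem-cyclic}. If $G\cong Q_8$, expand $v_1^4=\prod_{g\in G/\langle\zeta\rangle}g(b+\zeta b)$. The terms are indexed by the set-theoretic sections of $G\to G/\langle\zeta\rangle$, which $G$ permutes freely. So $v_1^4$ is a $G$-trace.

Apply Theorem \ref{thm-tate} to $F=\Sp/p$ and an Adams self map, which induces a power of $v_1$ in $\MU$-homology. It shows that a fixed power $v_1^{N_0}\in\MU_*(A/p)$ is the image of a class in $\pi_*(\MU\sm\e/p)_{hG}$. Lemma \ref{lem-orbit}, with $w=v_1^M$, then shows that a fixed larger power of $v_1$ is the transfer of an element of $\MU_*(\e/p)=\Pi$. This element lifts to $\MU_*\e$, and the result follows.
\end{proof}

Put $r=1+p^2$, so that $\nu_p(r^i-1)=2+\nu_p(i)$ for $i\geq 1$. Let $\psi\colon\ku\to\ku$ be the stable Adams operation. It is a ring map with $\psi\beta=r\beta$. It acts on $\ku_*A$ and preserves the ideal $\tr(\ku_*\e)$.

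\begin{cor}\label{cor-divide}
For every $j\geq1$ there is $y_j\in\ku_{4Nj}A$ such that, modulo $\tr(\ku_*\e)$,
\[ p^jy_j\equiv\beta^{2Nj}\qquad\text{and}\qquad\psi y_j\equiv r^{2Nj}y_j. \]
\end{cor}
\begin{proof}
Write $\beta^N\equiv p\lambda$ and put $y_j=\beta^{Nj}\lambda^j$. The first congruence is clear. The second follows from
\[ \beta^{Nj}\psi(\lambda^j)\equiv\lambda^j\psi(p^j\lambda^j)\equiv r^{Nj}\beta^{Nj}\lambda^j. \qedhere\]
\end{proof}

To finish, we factor $J$ through $\ku$ in the metastable range, as in the work of Stolz \cite{Stolz} and of Burklund, Hahn and Senger \cite{BHS}.

\begin{proof}[Proof of Main Theorem \ref{main-orient}]
If $U$ is a Thom class for $\E^{hP}$ and $\tr_P^G(z)=1$, then $\tr_P^G(zU)$ is a Thom class for $\E^{hG}$. By Lemma \ref{lem-sylow}, it therefore suffices to orient bundles for the rings $A$ above.

Suppose that the cells of $X$ have dimension between $c$ and $c+w$, where $w\leq c-2$. By the Freudenthal theorem, $X\simeq\Sigma Y$ for a complex $Y$ with cells in dimensions between $c-1$ and $c+w-1$. Stably, a bundle over $X$ is classified by a map $\xi\colon Y\to \mathrm U$. It is $A$-orientable exactly when the composite
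\[ \Sigma^\infty Y\xrightarrow{\ \xi\ }\Sigma^\infty\mathrm U\xrightarrow{\ J\ }\Sp\longrightarrow A \]
is null. Here $J$ is adjoint to the complex $J$-homomorphism $\mathrm U\to\mathrm{GL}_1\Sp$, translated to the zero component.

\emph{Step 1: the metastable range.} The $2k$-connected cover of $\mathrm U$ is $\Omega^\infty\Sigma^{2k+1}\ku$. The self map $\Psi_k=r^{k+1}\psi$ of $\Sigma^{2k+1}\ku$ covers $\Omega\psi^r$. The fiber of the counit $\Sigma^\infty\Omega^\infty\Sigma^{2k+1}\ku\to\Sigma^{2k+1}\ku$ is $(4k+2)$-connective. So if $\dim Y\leq4k+1$, then $J$ induces a homomorphism
\[ J_Z\colon[Y,\Sigma^{2k+1}\ku\sm Z]\cong[Y,\Sigma^\infty\Omega^\infty\Sigma^{2k+1}\ku\sm Z]\longrightarrow[Y,Z], \]
natural in the connective spectrum $Z$. It has three properties.
\begin{enumerate}[(i)]
\item If $\xi_k\in[Y,\Sigma^{2k+1}\ku]$ lifts $\xi$, then $J_\Sp(\xi_k)=J\xi$.
\item $J_Z\circ(\Psi_k-1)=0$, by the Adams conjecture \cite{Quillen,Sullivan}.
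\item $J_\e=0$, because $\e$ is complex orientable. Hence $J_A$ vanishes on transfers.
\end{enumerate}

\emph{Step 2: a multiple of $\xi$.} Let $l$ be the largest integer with $2l+2\leq c$, and lift $\xi$ to $\xi_l\in[Y,\Sigma^{2l+1}\ku]$. In the Atiyah--Hirzebruch filtration of this group, the quotients are subquotients of $H^{2i-1}(Y)$ with $c\leq2i\leq c+w$. The operator $\Psi_l$ acts on the $i$-th quotient by $r^i$. Thus $\prod_i(\Psi_l-r^i)=0$, and $\prod_i(1-r^i)\cdot\xi_l$ lies in the image of $\Psi_l-1$. A sum of $\nu_p(i)$ over $n$ consecutive positive integers, each at most $c+w$, is at most $n+\log_2(c+w)$. So there are a class $\eta$ and an integer $j$ with
\[ p^j\xi_l=(\Psi_l-1)\eta,\qquad 1\leq j\leq2w+3+\log_2(c+w). \]

\emph{Step 3: division by $p^j$.} Put $k=l-2Nj$ and $\xi_k=\beta^{2Nj}\xi_l$. Since $2l\geq c-3$, the condition $\dim Y\leq4k+1$ holds as soon as
\[ c\geq w+4+8Nj. \]
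There is $\epsilon>0$, depending only on $N$, such that this inequality and $w\leq c-2$ both hold whenever $c\geq1/\epsilon$ and $w\leq\epsilon c$. Consider $\eta y_j\in[Y,\Sigma^{2k+1}\ku\sm A]$. By Corollary \ref{cor-divide}, modulo transfers we have
\[ (\Psi_k-1)(\eta y_j)\equiv\big((\Psi_l-1)\eta\big)y_j=p^j\xi_ly_j\equiv\xi_k. \]
By (ii) and (iii), $J_A(\xi_k)=0$. By (i), the bundle is $A$-orientable.
\end{proof}

\end{document}
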